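\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Hs}{\dot H^{-s}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\per}[1]{|#1|_{\rm per}}
\newcommand{\ldim}{\underline{\dim}\,}
\newcommand{\udim}{\overline{\dim}\,}
\newcommand{\les}{\lesssim}
\newcommand{\step}[1]{\medskip\noindent\emph{\textbf{#1}}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the dimensional bounds\\ for a branched transport problem}
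\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-dimensional branched transport model for type-I superconductors in which the boundary measure is penalized through an $\Hs$ norm. Cosenza, Goldman and Koser showed that if this measure is Ahlfors regular, then its dimension is the conjectured one, $\min(\frac43(1-s),1)$. We give a short and self-contained proof of their theorem, based on two explicit competitors. The same proof determines the dimension without any regularity assumption.
\end{abstract}

\section{Introduction}

Magnetic flux crosses a type-I superconductor through normal regions which branch as they approach the surface of the sample. The energy of these patterns was analyzed in \cite{CKO,CCKO,COS}, and in one regime of small applied fields a branched transport problem was derived from the Ginzburg--Landau functional in \cite{CGOS}. For still smaller fields the flux need not be uniform at the surface. According to a conjecture of Conti, Otto and Serfaty, reported in \cite{DGR}, it should then be a measure of dimension $8/5$. This note concerns the analogue with one horizontal variable, studied by Cosenza, Goldman and Koser in \cite{CGK}.

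We first describe the model; details are in Section \ref{sec:energy}. Let $s\in(0,1)$, $T>0$ and $\Tor=\R/\Z$. The flux is a curve $(\mu_t)_{|t|\le T}$ of probability measures on $\Tor$ with $\mu_t=\sum_i\varphi_i\delta_{X_i}$ for a.e.\ $t$. Its energy is
\[
E_{s,T}(\mu)=\int_{-T}^T\sum_i\big[1+\varphi_i|\dot X_i|^2\big]\,dt+\|\mu_{T}-1\|_{\Hs}^2+\|\mu_{-T}-1\|_{\Hs}^2 .
\]
The integral is the sum of a perimeter term, which counts the branches, and of a kinetic term. For a minimizer, the expected dimension of $\mu_T$ is
\[
\ba=\min\Big(\frac43(1-s),1\Big).
\]
For $\alpha\in[0,1]$, a measure $\sigma$ is \emph{upper $\alpha$-Ahlfors regular} if there is $M>0$ such that $\sigma(B_r(x))\le Mr^\alpha$ for all $x\in\supp\sigma$ and $r\in(0,1]$. It is \emph{lower $\alpha$-Ahlfors regular} if the reverse inequality holds for some $M>0$. The lower and upper Hausdorff dimensions of a measure are recalled in Section \ref{sec:dim}.

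We prove the following. Items (i)--(iii) form the main theorem of \cite{CGK}, which is Theorem 1.1 there.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$ and let $\mu$ be a minimizer of $E_{s,T}$.
\begin{itemize}
\item[(i)] If $s\le1/4$, then $\ldim\mu_T=1$.
\item[(ii)] If $s>1/4$ and $\mu_T$ is upper $\alpha$-Ahlfors regular, then $\alpha\le\ba$.
\item[(iii)] If $s>1/4$ and $\mu_T$ is lower $\alpha$-Ahlfors regular, then $\alpha\ge\ba$.
\end{itemize}
Moreover, $\ldim\mu_T=\udim\mu_T=\ba$ for every $s\in(0,1)$.
\end{thm}

\begin{remark}
In \cite{CGK} the identity $\dim\mu_T=\ba$ for $s>1/4$ is obtained under the assumption that $\mu_T$ is both upper and lower Ahlfors regular with the same exponent. To our knowledge the unconditional statement is new. We do not prove lower Ahlfors regularity, and we say nothing about the model with two horizontal variables. The recent preprint \cite{CGO} announces in its title a sharp upper bound for a problem of this family; we have not been able to consult it.
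\end{remark}

The proof in \cite{CGK} follows the program of De Philippis, Goldman and Ruffini \cite{DGR}, in which bounds on the energy in a layer $(T-\eps,T)$ are converted into bounds on the dimension. It uses the no-loop and cone properties of minimizers, equipartition of energy, a branching construction with sparse transport plans, and interpolation between Sobolev norms and the Wasserstein distance. None of these is needed here. We label the particles by their mass coordinate, write the boundary term as an interaction energy, and test minimality twice. The first test gives the upper bound.

\begin{thm}\label{thm:upper}
Let $\mu$ be a minimizer of $E_{s,T}$. Assume that $\mu_T$ is upper $\alpha$-Ahlfors regular for some $\alpha\in(0,1]$ with $1-2s<\alpha<2-2s$. Then
\[
\udim\mu_T\le 2(2-2s-\alpha).
\]
\end{thm}

The competitor shrinks the tree near $t=T$. This idea comes from \cite[Theorem 1.5]{CGK}, as does the observation that shrinking cannot concentrate the boundary measure much, see \cite[Lemma 4.1]{CGK}. What we add is to run through the shrunken tree in a shorter time, and to spend the time saved at a level with few branches (a pause of this kind is also used in \cite{G}). The perimeter and the kinetic energy then decrease together, which makes equipartition and the no-loop property unnecessary. The final covering argument is a variant of \cite[Theorem 3.7]{DGR}.

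The second test shows that the hypothesis of Theorem \ref{thm:upper} always holds, with the optimal exponent when $s>1/4$.

\begin{thm}\label{thm:reg}
Let $\mu$ be a minimizer of $E_{s,T}$. Then $\mu_T$ is upper $\alpha$-Ahlfors regular for every $\alpha\in(0,1)$ with $\alpha\le\frac43(1-s)$.
\end{thm}

Translations by $\pm h$ near the boundary were introduced in \cite[Theorem 3.5]{DGR}. There every branch is split into two copies, so the perimeter in the layer has to be estimated beforehand. We translate only one block of consecutive particles. This creates at most two new branches, whatever the tree looks like. For a block of mass $\varphi$ and diameter $r$, a shift of order $r$ costs $\sqrt\varphi\,r$, while a suitable average of such shifts gains $\varphi^2r^{2s-1}$. Hence $\varphi^{3/2}\les r^{2-2s}$. The average is a truncated fractional Laplacian. Applying a Laplacian or a fractional Laplacian to the potential is a known way to study minimizers of interaction energies, see \cite{BCLR,CDM}.

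Section \ref{sec:prelim} rewrites the problem in the mass coordinate. Section \ref{sec:dim} deduces Theorem \ref{thm:main} from Theorems \ref{thm:upper} and \ref{thm:reg}. These two results are proved, independently of each other, in Sections \ref{sec:upper} and \ref{sec:reg}. Only textbook analysis is used.

\section{Preliminaries}\label{sec:prelim}

The material of this section is standard. We include the proofs to keep the note self-contained.

\subsection{Notation}
We write $A\les B$ if $A\le CB$ for a constant $C$ depending only on $s$, $T$ and the exponents $\alpha,\gamma,p$. Any other dependence is shown as a subscript. We set $\per{x}=\operatorname{dist}(x,\Z)$, we identify functions on $\Tor$ with $1$-periodic functions on $\R$, and $\|\cdot\|$ is the norm of $L^2(0,1)$.

\subsection{The energy functional}\label{sec:energy}
As in \cite{DGR,CGK}, a measure $\mu=\mu_t\otimes dt$ on $\Tor\times(-T,T)$ is admissible if $\mu_t$ is a purely atomic probability measure for a.e.\ $t$ and $\partial_t\mu+\partial_xm=0$ in the sense of distributions for some $m\ll\mu$. Its internal energy is
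\[
I(\mu)=\int_{-T}^T\#\supp\mu_t\,dt+\min_m\int\Big|\frac{dm}{d\mu}\Big|^2d\mu ,
\]
the minimum being over all such $m$. If $I(\mu)<\infty$, then $t\mapsto\mu_t$ has a weakly continuous representative on $[-T,T]$, which we always use. The full energy is
\[
E_{s,T}(\mu)=I(\mu)+\|\mu_{T}-1\|_{\Hs}^2+\|\mu_{-T}-1\|_{\Hs}^2,\qquad
\|\sigma-1\|_{\Hs}^2=\sum_{j\in\Z\setminus\{0\}}|j|^{-2s}|\widehat\sigma_j|^2 .
\]

\subsection{The negative Sobolev norm}
The boundary term is an interaction energy whose kernel is modeled on
\[
k(x)=\int_{|x|}^1u^{2s-2}\,du .
\]
The function $k$ is even and locally integrable. On $(0,\infty)$ it is decreasing and convex, and $k(1)=0$.

\begin{lemma}\label{lem:kernel}
There is an even function $K:\Tor\to(-\infty,+\infty]$, bounded from below, such that for every probability measure $\sigma$ on $\Tor$,
\begin{equation}\label{e:interaction}
\|\sigma-1\|_{\Hs}^2=\iint K(x-y)\,d\sigma(x)\,d\sigma(y).
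\end{equation}
Moreover, $K=c_sk+S$ on $[-\frac34,\frac34]$, where $c_s>0$ and $S$ is Lipschitz.
\end{lemma}

\begin{proof}
Consider the periodic heat kernel and its integral
\[
G_t(x)=\sum_{j\in\Z}e^{-\pi tj^2}e^{2\pi ijx}=t^{-1/2}\sum_{n\in\Z}e^{-\pi(x-n)^2/t},\qquad
K=\frac{\pi^s}{\Gamma(s)}\int_0^\infty(G_t-1)\,t^{s-1}dt .
\]
Since $G_t-1\ge-Ce^{-\pi t}$, the function $K$ is bounded from below and Tonelli's theorem gives \eqref{e:interaction}. On $[-\frac34,\frac34]$ the integral defining $K$ differs by a smooth function from $F(x)=\int_0^1t^{s-3/2}e^{-\pi x^2/t}dt$. For $0<x\le\frac34$ we have, with $c>0$,
\[
F'(x)=-2\pi x\int_0^\infty t^{s-5/2}e^{-\pi x^2/t}\,dt+O(1)=-c\,x^{2s-2}+O(1)=c\,k'(x)+O(1).
\]
This gives the decomposition, since $F$ and $k$ are even. At $x=0$ both are continuous if $s>1/2$, and both are infinite otherwise.
\end{proof}

\subsection{Parametrization by mass}
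Let $\X$ be the set of functions $f\in L^2_{\rm loc}(\R)$ with $f(a+1)=f(a)+1$. We identify it with $L^2(0,1)$. Each $f\in\X$ induces a map from $\Tor$ to $\Tor$, and we call $\sigma_f$ the image of the Lebesgue measure under this map. By \eqref{e:interaction},
\[
\W(f):=\|\sigma_f-1\|_{\Hs}^2=\int_\Tor\int_\Tor K\big(f(a)-f(b)\big)\,db\,da .
\]
Let $N(f)$ be the number of jumps of $f$ per period if $f$ is a step function, and $N(f)=+\infty$ otherwise. An $L^2$ limit of step functions with at most $n$ jumps per period is again such a function, so $N$ is lower semicontinuous. We also have $\#\supp\sigma_f\le N(f)$, with equality when $f$ is nondecreasing.

A \emph{path} is an element $Y$ of $H^1((-T,T);\X)$. Its energy is
\[
\E(Y)=\int_{-T}^T\big(N(Y_t)+\|\dot Y_t\|^2\big)\,dt+\W(Y_T)+\W(Y_{-T}).
\]
There are paths of finite energy. For instance, let $Y_t(a)=2^{-j}\lfloor2^ja\rfloor$ when $|t|=T(1-3^{-j})$, $j\ge0$, and interpolate affinely in $t$. Then $Y_{\pm T}(a)=a$ and $\E(Y)\les\sum_j(2/3)^j+\sum_j(3/4)^j$.

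\begin{lemma}\label{lem:lagr}
Let $\mu$ be a minimizer of $E_{s,T}$. There is a path $X$ such that $X_t$ is nondecreasing and $\mu_t=\sigma_{X_t}$ for every $t\in[-T,T]$, such that $\E(X)<\infty$, and such that $\E(X)\le\E(Y)$ for every path $Y$, monotone or not.
\end{lemma}

\begin{proof}
Let $Y$ be a path of finite energy. Set $\nu_t=\sigma_{Y_t}$ and let $m_t$ be the image on $\Tor$ of the measure $\dot Y_t\,da$ under $Y_t$. The chain rule gives $\partial_t\nu+\partial_xm=0$, and Jensen's inequality gives $\int|dm_t/d\nu_t|^2d\nu_t\le\|\dot Y_t\|^2$. Thus
\[
E_{s,T}(\mu)\le E_{s,T}(\nu)\le\E(Y)<\infty .
\]
It remains to find a monotone parametrization $X$ of $\mu$ with $\E(X)\le E_{s,T}(\mu)$.

We regularize, as in the proof of the superposition principle in \cite[Section 8.2]{AGS}. Let $m$ be optimal in $I(\mu)$, and set $\mu_t=\mu_{\pm T}$ and $m=0$ for $\pm t>T$. Convolve with $G_\eta$ in $x$ and with a mollifier of width $\eta$ in $t$. We obtain smooth functions $\mu^\eta>0$ and $m^\eta$ with $\partial_t\mu^\eta+\partial_xm^\eta=0$. Hence there is a function $U$ on $\R^2$ with $\partial_xU=\mu^\eta$, $\partial_tU=-m^\eta$ and $U(0,-T)=0$. It satisfies $U(x+1,t)=U(x,t)+1$.

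Let $X^\eta_t\in\X$ be the inverse of $U(\cdot,t)$. It is increasing, $\sigma_{X^\eta_t}=\mu^\eta(\cdot,t)\,dx$, and $\dot X^\eta_t=(m^\eta/\mu^\eta)(X_t^\eta,t)$. By the Cauchy--Schwarz inequality,
\[
\int_{-T}^T\|\dot X^\eta_t\|^2dt=\int_{-T}^T\int_\Tor\frac{|m^\eta|^2}{\mu^\eta}\,dx\,dt\le\int\Big|\frac{dm}{d\mu}\Big|^2d\mu .
\]
Since also $\|X^\eta_{-T}\|\le1$, the paths $X^\eta$ are uniformly bounded and equicontinuous. By Helly's theorem, bounded sets of nondecreasing elements of $\X$ are precompact. Along a sequence $\eta\to0$, the paths therefore converge uniformly in $t$, and weakly in $H^1$, to a path $X$. Each $X_t$ is nondecreasing and $\sigma_{X_t}=\mu_t$, so that $N(X_t)=\#\supp\mu_t$. The kinetic bound passes to the limit, and we get $\E(X)\le E_{s,T}(\mu)$.
\end{proof}

From now on $\mu$ is a minimizer and $X$ is the path given by Lemma \ref{lem:lagr}.

\section{From the two estimates to the dimension of $\mu_T$}\label{sec:dim}

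The lower and upper Hausdorff dimensions of a probability measure $\sigma$ on $\Tor$ are
\[
\ldim\sigma=\sup\{\beta\ge0:\sigma\ll\Haus^\beta\},\qquad \udim\sigma=\inf\{\beta\ge0:\sigma\perp\Haus^\beta\}.
\]
They satisfy $\ldim\sigma\le\udim\sigma\le1$. If $\sigma$ is upper $\alpha$-Ahlfors regular, then $\sigma\les_\sigma\Haus^\alpha$ by the definition of $\Haus^\alpha$, and so
\begin{equation}\label{e:massdist}
\alpha\le\ldim\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:reg} and \eqref{e:massdist} give $\ldim\mu_T\ge\ba$. If $s\le1/4$, then $\ba=1$ and we are done.

Let $s>1/4$. Then $\ba=\frac43(1-s)<1$, so $\mu_T$ is upper $\ba$-Ahlfors regular by Theorem \ref{thm:reg}. Since $1-2s<\ba<2-2s$, Theorem \ref{thm:upper} yields
\[
\udim\mu_T\le2(2-2s-\ba)=\ba .
\]
Both dimensions are thus equal to $\ba$, and (ii) follows from \eqref{e:massdist}. Finally, if $\mu_T$ is lower $\alpha$-Ahlfors regular and $x\in\supp\mu_T$, then $r^\alpha\les_\mu\mu_T(B_r(x))\les_\mu r^{\ba}$. Letting $r\to0$ gives (iii).
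\end{proof}

\section{The upper bound for upper $\alpha$-Ahlfors regular boundary measures}\label{sec:upper}

We show that $\mu_T$ is well approximated by the finitely supported measures $\mu_\tau$, for suitable times $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $p$ with $\max(0,2s-1)<p<\alpha+2s-1$, and note that $p<1$. The function $N(t)=N(X_t)$ is lower semicontinuous and finite a.e. Since $\alpha>0$, the measure $\mu_T$ has no atoms, so $N(T)=+\infty$. Fix $t_*\in(-T,T)$ with $n_0=N(t_*)<\infty$.

Given $n\ge4n_0$, let $\tau=\tau_n\in[t_*,T)$ be the largest element of the closed set $\{N\le n\}$. Then
\begin{equation}\label{e:tau}
N(\tau)\le n<N(t)\qquad\text{for all }t\in(\tau,T].
\end{equation}
Set $\eps=T-\tau$, $u=X_T-X_\tau$ and $w=w_n=\|u\|>0$.

\step{Step 1. The competitor.}
We pause at $t_*$, and we shrink the part of the tree beyond $\tau$ by a factor $4$ in both space and time:
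\[
Y_t=\begin{cases}
X_t&\text{for }-T\le t\le t_*,\\
X_{t_*}&\text{for }t_*\le t\le t_*+\frac34\eps,\\
X_{t-3\eps/4}&\text{for }t_*+\frac34\eps\le t\le T-\frac14\eps,\\
\frac34X_\tau+\frac14X_{t'}&\text{for }T-\frac14\eps\le t\le T,\text{ where }t'=T-4(T-t).
\end{cases}
\]
The pause costs at most $n_0\eps$. On the last interval $t'$ runs through $[\tau,T]$, we have $\dot Y_t=\dot X_{t'}$, and \eqref{e:tau} gives $N(Y_t)\le N(\tau)+N(t')\le2N(t')$. Since $dt=dt'/4$, this interval costs at most $\frac12\int_\tau^T(N(t)+\|\dot X_t\|^2)\,dt$. By minimality, \eqref{e:tau} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:gain}
\W(Y_T)-\W(X_T)\ge\frac12\int_\tau^T\big(N(t)+\|\dot X_t\|^2\big)dt-n_0\eps
\ge\frac14\Big(n\eps+\frac{w^2}{\eps}\Big)\ge\frac12\sqrt n\,w .
\end{equation}

\step{Step 2. The change in boundary energy.}
Lemma \ref{lem:kernel} gives $|K'(x)|\les\per{x}^{2s-2}$. Since $p>2s-1$, H\"older's inequality shows that for $\delta>0$ and $x,y\in[\delta,1-\delta]$,
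\begin{equation}\label{e:holder}
|K(y)-K(x)|\le|x-y|^p\,\|K'\|_{L^{1/(1-p)}(\delta,1-\delta)}\les|x-y|^p\,\delta^{2s-1-p}.
\end{equation}
For $a-1<b<a$, set $x=X_T(a)-X_T(b)$ and $y=Y_T(a)-Y_T(b)$. By monotonicity, $x$ and $X_\tau(a)-X_\tau(b)$ belong to $[0,1]$. As $Y_T=\frac34X_\tau+\frac14X_T$, it follows that
\[
y\ge\tfrac14x,\qquad 1-y\ge\tfrac14(1-x),\qquad x-y=\tfrac34\big(u(a)-u(b)\big).
\]
We may therefore apply \eqref{e:holder} with $\delta=\per{x}/4$, which is positive for a.e.\ $(a,b)$ because $\mu_T$ has no atoms. Integrating and using the symmetry in $a$ and $b$, we find
\begin{equation}\label{e:loss}
\W(Y_T)-\W(X_T)\les\int_\Tor|u(a)|^p\int_\Tor\frac{d\mu_T(z)}{\per{X_T(a)-z}^{1+p-2s}}\,da\les_\mu\int_\Tor|u|^p\le w^p .
\end{equation}
Here the inner integral is uniformly bounded, as one sees by summing over dyadic annuli, because $\mu_T$ is upper $\alpha$-Ahlfors regular and $1+p-2s<\alpha$.

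\step{Step 3. Covering.}
By \eqref{e:gain} and \eqref{e:loss},
\[
w_n\les_\mu n^{-1/q},\qquad\text{where }q=2(1-p).
\]
Let $q<q'<\beta$ and $r_n=n^{-1/q'}$. Let $F_n$ be the union of the closed balls of radius $r_n$ centered at the points of $\supp\mu_{\tau_n}$. There are at most $n$ such balls. By Chebyshev's inequality,
\[
\mu_T(\Tor\setminus F_n)\le\big|\{a\in\Tor:|u(a)|>r_n\}\big|\le w_n^2/r_n^2\longrightarrow0 .
\]
Hence $F=\limsup_{j\to\infty}F_{2^j}$ satisfies $\mu_T(F)=1$. On the other hand $\Haus^\beta(F)=0$, since $\sum_j2^j(r_{2^j})^\beta<\infty$. As $\beta>q$ is arbitrary, $\udim\mu_T\le2(1-p)$. We conclude by letting $p\uparrow\alpha+2s-1$.
\end{proof}

\section{Upper Ahlfors regularity of the boundary measure}\label{sec:reg}

In this section we write
\[
d(a,b)=\per{X_T(a)-X_T(b)},\qquad D_h(x)=2k(x)-k(x+h)-k(x-h).
\]
Since $\W(X_T)<\infty$, the function $k(d(a,b))$ is integrable on $\Tor\times\Tor$.

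\subsection{Shifting a block of mass}

The next lemma is the only place where minimality enters the proof of Theorem \ref{thm:reg}.

\begin{lemma}\label{lem:shift}
For every arc $A\subset\Tor$ of length $\varphi\in(0,\frac12]$ and every $h\in(0,\frac14]$,
\[
\int_A\int_{\Tor\setminus A}D_h\big(d(a,b)\big)\,db\,da\les\sqrt\varphi\,h .
\]
\end{lemma}

\begin{proof}
Let $\eps=T\sqrt\varphi\,h$ and
\[
Y^\pm_t=X_t\pm h\,\frac{(t-T+\eps)_+}{\eps}\,\mathbf 1_A .
\]
For $t>T-\eps$ we have $N(Y_t^\pm)\le N(X_t)+2$ and $\|\dot Y^+_t\|^2+\|\dot Y^-_t\|^2=2\|\dot X_t\|^2+2\varphi h^2/\eps^2$. The inequality $2\E(X)\le\E(Y^+)+\E(Y^-)$ thus gives
\[
2\W(X_T)-\W(Y^+_T)-\W(Y^-_T)\le4\eps+\frac{2\varphi h^2}{\eps}\les\sqrt\varphi\,h .
\]
Only the interaction between $A$ and its complement has changed. As $K$ is even and periodic, the left-hand side equals
\[
2\int_A\int_{\Tor\setminus A}\big(2K(d)-K(d+h)-K(d-h)\big)\,db\,da .
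\]
By Lemma \ref{lem:kernel} the integrand is $c_sD_h(d)+O(h)$. The error contributes $O(\varphi h)$, and $\varphi\le\sqrt\varphi$.
\end{proof}

\subsection{Averaging the shifts}

We now average $D_h$ over $h$ so as to obtain a kernel which is nonnegative at short distances. Let $\gamma$ and $\kappa$ satisfy
\begin{equation}\label{e:gamma}
\max(0,1-2s)<\gamma<\min(1,2-2s),\qquad\kappa=\gamma+2s-1,
\end{equation}
so that $\max(0,2s-1)<\kappa<1$.

\begin{lemma}\label{lem:average}
There are $\Lambda\ge4$ and $c,C>0$, depending only on $s$ and $\gamma$, such that for $0<r\le\ell$,
\[
L(x):=\int_{2r}^{\Lambda\ell}D_h(x)\,\frac{dh}{h^{1+\kappa}}\ \ge\ \begin{cases}
c\,r^{-\gamma}&\text{if }0\le x\le r,\\
0&\text{if }r<x\le\ell,\\
-C\,x^{-\gamma}&\text{if }x>\ell .
\end{cases}
\]
\end{lemma}

\begin{proof}
For $x\le r$ and $h\ge2r$ we have $D_h(x)\ge2(k(r)-k(h-r))\ge0$. If $h\ge3r$, this is at least $2(k(r)-k(2r))$, a positive multiple of $r^{2s-1}$. Integrating over $h\in(3r,4r)$ gives the first bound.

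For the other two bounds we use the scaling relation $k(xy)=|x|^{2s-1}k(y)+k(x)$. It gives
\begin{equation}\label{e:scaling}
L(x)=x^{-\gamma}\int_{2r/x}^{\Lambda\ell/x}f(u)\,du,\qquad f(u)=-\frac{k(1+u)+k(1-u)}{u^{1+\kappa}} .
\end{equation}
Since $\max(0,2s-1)<\kappa<1$, the function $k(y)|1-y|^{-1-\kappa}$ is integrable on $\R$. So $f\in L^1(0,\infty)$, and the third bound follows.

The scaling relation also gives $k(1/y)=-|y|^{1-2s}k(y)$. Changing $y$ into $1/y$ on $\{|y|>1\}$, as is customary for fractional Laplacians of powers, we find
\[
\int_0^\infty f=-\int_\R\frac{k(y)}{|1-y|^{1+\kappa}}\,dy=\int_{-1}^1\frac{k(y)\,(|y|^{\gamma-1}-1)}{|1-y|^{1+\kappa}}\,dy>0,
\]
because $\gamma<1$ and $k>0$ on $(-1,1)$. Next, $k(1+u)+k(1-u)$ is nonnegative on $(0,1)$ by convexity, and it is decreasing on $(1,\infty)$. Hence there is $u_0$ such that $f\le0$ on $(0,u_0)$ and $f\ge0$ on $(u_0,\infty)$. Choose $\Lambda\ge\max(4,u_0)$ with $\int_0^\Lambda f>0$. If $x\le\ell$, the upper limit in \eqref{e:scaling} is at least $\Lambda$. Then either $2r/x\ge u_0$ and the integrand is nonnegative, or $2r/x<u_0$ and the integral is at least $\int_0^\Lambda f$. This proves the second bound.
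\end{proof}

\subsection{The densest arc}

We apply the two lemmas to an arc which almost maximizes the ratio $\mu_T(J)/|J|^\alpha$. As usual in Morrey-type estimates, this choice lets us absorb the contribution of larger scales.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Since $\alpha<\min(1,2-2s)$, we can fix $\gamma>\alpha$ satisfying \eqref{e:gamma}. For $\rho\in(0,1)$ let
\[
Q=\sup\Big\{\frac{\mu_T(J)}{|J|^\alpha}:J\subseteq\Tor\text{ an arc with }|J|\ge\rho\Big\}\le\rho^{-\alpha},
\]
where $\Tor$ itself counts as an arc. It suffices to bound $Q$ independently of $\rho$.

\step{Step 1. Choice of the block.}
Choose an arc $J$ of length $r\ge\rho$ and mass $\mu_T(J)=2\varphi$ such that
\begin{equation}\label{e:densest}
Q\le4\varphi\,r^{-\alpha}.
\end{equation}
Let $\ell=\lambda r$, where $\lambda\ge1$ will be fixed below in terms of $s$, $\alpha$ and $\gamma$ only. If $\Lambda\ell>1/4$, then \eqref{e:densest} already gives $Q\le2(4\Lambda\lambda)^\alpha$. We may thus assume that $\Lambda\ell\le1/4$.

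Since $X_T$ is nondecreasing, $X_T^{-1}(J)$ is an arc of length $2\varphi$. Let $A$ and $A'$ be its two halves. Then $|A|=|A'|=\varphi$, $A'\subset\Tor\setminus A$, and $d\le r$ on $A\times A'$.

\step{Step 2. Comparison of gain and cost.}
Multiply the inequality of Lemma \ref{lem:shift} by $h^{-1-\kappa}$ and integrate over $h\in(2r,\Lambda\ell)$. Fubini's theorem applies, since $k(d)$ is integrable, $k$ is locally integrable and $h\ge2r$. We obtain
\begin{equation}\label{e:cost}
\int_A\int_{\Tor\setminus A}L\big(d(a,b)\big)\,db\,da\les\sqrt\varphi\,\ell^{1-\kappa}.
\end{equation}
To bound the left-hand side from below, note that for every $a$, the definition of $Q$, the inequality $\gamma>\alpha$ and \eqref{e:densest} give
\[
\int_{\{b\in\Tor\,:\,d(a,b)>\ell\}}\frac{db}{d(a,b)^{\gamma}}\le\sum_{j\ge0}(2^j\ell)^{-\gamma}\,Q\,(2^{j+2}\ell)^\alpha\les Q\,\ell^{\alpha-\gamma}\les\lambda^{\alpha-\gamma}\varphi\,r^{-\gamma}.
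\]
We use the first bound of Lemma \ref{lem:average} on $A\times A'$, and the nonnegativity of $L$ at all other pairs with $d\le\ell$. With a constant $C'$ depending only on $s$, $\alpha$ and $\gamma$, this yields
\begin{equation}\label{e:benefit}
\int_A\int_{\Tor\setminus A}L\big(d(a,b)\big)\,db\,da\ge\big(c-C'\lambda^{\alpha-\gamma}\big)\,\varphi^2r^{-\gamma}.
\end{equation}

\step{Step 3. Conclusion.}
Fix $\lambda$ so large that $C'\lambda^{\alpha-\gamma}\le c/2$. Then \eqref{e:cost} and \eqref{e:benefit} give
\[
\varphi^{3/2}\les r^{\gamma+1-\kappa}=r^{2-2s}.
\]
By \eqref{e:densest} and the assumption $\alpha\le\frac43(1-s)$, we conclude that $Q\les r^{\frac43(1-s)-\alpha}\le1$.
\end{proof}

\end{document}
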